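\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cmax}{\mathcal{C}^*_{\max}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Cq}{C_{\mathrm{q}}}
\newcommand{\Cqc}{C_{\mathrm{qc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
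\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Nonlocality in reversible extensions of quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measurement is reversible if it can be undone so long as its outcome has not been read. We consider probabilistic theories which contain finite-dimensional quantum theory, and show that the correlations obtained by reversibly recording measurements in quantum memory are, in every Bell scenario, exactly the commuting operator correlations. We also show that a system with enough reversible measurements is described by a $C^*$-algebra. For such theories, this answers a question of Gross, M\"uller, Colbeck, and Dahlsten.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to determine how nonlocal a reversible extension of quantum theory can be. Popescu and Rohrlich \cite{pr} observed that the impossibility of signalling permits correlations stronger than Tsirelson's bound \cite{tsirelson}, and asked what excludes them. Such correlations occur in consistent probabilistic theories, the best known being boxworld \cite{barrett}. Gross, M\"uller, Colbeck, and Dahlsten \cite{gmcd} showed that a measurement in boxworld is never a reversible interaction between the system and the memory of an observer. They called a theory \emph{fundamentally reversible} if its measurements are such interactions, and they asked which state spaces these theories can have and how nonlocal they can be.

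We answer both questions for theories which contain the ordinary quantum systems and use them as memory. The systems being measured are arbitrary. In particular, they may be infinite-dimensional, and their joint states need not be determined by local measurements. The Main Theorem says that, for any number of parties, settings, and outcomes, the correlations of these theories are exactly the commuting operator correlations. It suffices that all parties but one be able to undo their measurements, and only on the state which they actually share. If the systems of these parties are finite-dimensional, one obtains exactly the finite-dimensional quantum correlations. As for state spaces, Theorem~\ref{T:algebra} says that they are, up to closure, those of $C^*$-algebras. We also show that any theory which contains quantum theory and satisfies the purification postulate of \cite{cdp} has only commuting operator correlations.

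Earlier results in this direction prescribe the systems which are measured. The analysis of boxworld was extended to further composites in \cite{as,ar}, and Galley, Giacomini, and Selby \cite{ggs} showed that a fully nonclassical system cannot act reversibly on a classical one. If two parties hold locally quantum systems then their correlations are quantum \cite{bbbew}, but this fails for three parties \cite{acin}. De la Torre, Masanes, Short, and M\"uller \cite{dmsm} showed that it is restored, for locally tomographic theories of qubits, by a continuous reversible interaction. Reconstructions such as \cite{hardy,mm,cdp2,bw} derive the systems from axioms, among which are finite dimensionality and local tomography.

A different line of work looks for principles which refer only to the correlations. Several of these are satisfied by the strictly larger set of almost quantum correlations \cite{ngha}. Information causality \cite{ic} is violated by that set \cite{db}, and a generalized form of it recovers the quantum correlators of the smallest scenario \cite{gm}. Nevertheless, its known formulations do not single out the full quantum set even there \cite{pw}. See \cite{cabello,cabello2} for an approach through exclusivity graphs. Our hypothesis is of another kind, since it takes the quantum systems as given and restricts what can be added to them. We do not treat memories which are not quantum, nor the question in \cite{gmcd} about theories which are transitive on pure states.

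Most of the work goes into Proposition~\ref{P:hard}. If the memory were classical, a party could copy each outcome before undoing the measurement, and so obtain outcomes for all of its settings at once. A quantum memory cannot be copied, but it can be acted upon under the control of further quantum systems. Doing this along an unending sequence of measurements and reversals yields a positive kernel, and hence a Hilbert space. The commuting operators are weak limits, as time tends to infinity, of the operations on the memory.

Several ingredients of this argument have precedents. Buhrman and Massar \cite{bm} used coherent superpositions of measurements to derive Tsirelson bounds within quantum mechanics. Our kernels are decoherence functionals in the spirit of \cite{sorkin,dhw}, and they resemble the correlation kernels of \cite{afl} and the moment matrices of \cite{npa}. The functionals considered by Dowker, Henson, and Wallden \cite{dhw} allow all almost quantum correlations, whereas ours, in which every setting recurs infinitely often, give exactly the commuting operator set. Limits at infinity of this sort are familiar from de Finetti theorems \cite{stormer}. Finally, the product in Theorem~\ref{T:algebra} is akin to the Choi--Effros product \cite{ce} and to one-sided multipliers of operator spaces \cite{bez}.

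\subsection{Organization}
Sections~\ref{S:theories}--\ref{S:correlations} set up theories, reversible measurements, and correlations. In section~\ref{S:main} we state our results, and prove the Main Theorem assuming Proposition~\ref{P:hard}.

The proof of that proposition has two steps. In section~\ref{S:functional} we associate a decoherence functional to a family of recorded measurements, and in section~\ref{S:operators} we produce commuting operators from any such functional. The latter section also treats measurements which are only approximately reversible. We finish, in section~\ref{S:algebra}, by specializing to a single system and constructing its $C^*$-algebra.

\section{Theories and quantum systems}\label{S:theories}

We use a linearized form of the causal operational-probabilistic theories of \cite{cdp}. Associativity and unit isomorphisms are suppressed throughout, and inner products are antilinear in the first variable.

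\begin{definition}\label{D:theory}
A \emph{theory} is a $\CC$-linear symmetric monoidal category $\cT$, with unit $I$ and $\cT(I,I)=\CC$, together with
\begin{itemize}
\item a convex cone of \emph{positive} morphisms in each $\cT(A,B)$, which contains $0$ and spans $\cT(A,B)$, and
\item a positive morphism $u_A\colon A\to I$ for each object $A$.
\end{itemize}
Objects are called \emph{systems}. A \emph{channel} is a positive $f\colon A\to B$ with $u_Bf=u_A$, and a \emph{state} of $A$ is a channel $I\to A$. We require the following.
\begin{description}
\item[T1] Identities and symmetries are positive, as are composites and tensor products of positive morphisms. The positive scalars are $[0,\infty)$.
\item[T2] We have $u_I=1$ and $u_{A\otimes B}=u_A\otimes u_B$.
\item[T3] If $e\colon A\to I$ is positive, then so is $\lambda u_A-e$ for some $\lambda>0$.
\item[T4] Every system has a state, and a morphism $A\to I$ which vanishes on all states is zero.
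\end{description}
\end{definition}

A causal operational-probabilistic theory gives a theory in this sense. One takes complex linear combinations of its events, modulo those which give zero in every closed circuit, and declares the nonnegative combinations to be positive.

\begin{notation}
Write $\cE(A)=\cT(A,I)$, and call $A$ \emph{finite-dimensional} if $\cE(A)$ is. An \emph{effect} is an $e\in\cE(A)$ with $e$ and $u_A-e$ positive. By (T3) the effects span $\cE(A)$. A \emph{measurement} is a finite family of effects with sum $u_A$. For states $\rho,\rho'$ of $A$ we put
\[
d(\rho,\rho')=\sup\{\,|e\rho-e\rho'| : e \text{ is an effect}\,\}.
\]
This is a pseudometric, and applying a channel does not increase it.
\end{notation}

\begin{example}
\emph{Quantum theory} $\cQ$ has the nonzero finite-dimensional Hilbert spaces as its systems. The morphisms $K\to K'$ are the linear maps $B(K)\to B(K')$, the positive ones are the completely positive maps, and $u_K=\tr$.
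\end{example}

\begin{definition}
A theory $\cT$ \emph{contains quantum theory} if it is equipped with a $\CC$-linear symmetric monoidal functor $\cQ\to\cT$ which preserves positive morphisms and the maps $u$. The structure isomorphisms of the functor and their inverses are required to be channels. We denote the systems and morphisms of $\cQ$ and their images by the same letters, and refer to the former as \emph{quantum systems}.
\end{definition}

This condition alone places no restriction on the other systems.

\begin{example}\label{E:product}
Let $\cS$ be any theory. Define $\cQ\boxtimes\cS$ to have systems the pairs $(K,A)$ and morphism spaces $\cQ(K,K')\otimes_{\CC}\cS(A,A')$. The positive morphisms are the sums of elementary tensors of positive morphisms, and $u_{(K,A)}=u_K\otimes u_A$. Axiom (T3) follows from
\[
\lambda u\otimes\mu u-e\otimes f=(\lambda u-e)\otimes\mu u+e\otimes(\mu u-f),
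\]
and (T4) follows by using product states. Thus $\cQ\boxtimes\cS$ is a theory which contains both quantum theory and a copy of $\cS$.
\end{example}

\begin{example}\label{E:cmax}
Let $\cmax$ have as systems the nonzero separable unital $C^*$-algebras, with the maximal tensor product. A positive morphism from $\fA$ to $\fB$ is a completely positive map $\fB\to\fA$, a morphism is a linear combination of these, and $u_{\fA}$ is the unit of $\fA$. The tensor product of two completely positive maps extends to a completely positive map between maximal tensor products \cite[Theorem 3.5.3]{bo}, so this is a theory. Its states are the states in the usual sense, and its measurements are the finite families of positive elements with sum $1$. It contains quantum theory by way of $K\mapsto B(K)$, with each linear map sent to its transpose for the trace pairing.
\end{example}

\section{Reversible measurements}\label{S:reversible}

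In this section $\cT$ is a theory which contains quantum theory.

\begin{definition}\label{D:recording}
A \emph{recording} of a system $A$, with outcomes in a finite set $O$, consists of
\begin{itemize}
\item a quantum system $K$, called the \emph{memory}, and projections $(P_a)_{a\in O}$ on $K$ with sum $1$,
\item an arbitrary system $R$, and
\item channels $G\colon A\to K\otimes R$ and $G'\colon K\otimes R\to A$.
\end{itemize}
The \emph{recorded measurement} and the \emph{round trip} are
\[
g_a=\bigl(\tr(P_a\,\cdot\,)\otimes u_R\bigr)G \qquad\text{and}\qquad T=G'G.
\]
\end{definition}

Every measurement $(e_a)$ is recorded by some recording. Indeed, take $K=\CC^O$ and $R=I$, let $G$ measure $(e_a)$ and prepare the basis state $|a\rangle$, and let $G'$ discard $K$ and prepare any state of $A$. The issue is whether the round trip can leave the system intact.

\begin{definition}\label{D:reversible}
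Let $(e_a)$ be a measurement on $A$, let $\rho$ be a state of $A\otimes B$, and let $\delta\geq0$.
\begin{itemize}
\item The measurement is \emph{reversible} if there is a recording with $g_a=e_a$ for all $a$ and $T=\id_A$.
\item It is \emph{$\delta$-reversible on $\rho$} if there is a recording with
\[
(g_a\otimes\id_B)\rho=(e_a\otimes\id_B)\rho \text{ for all } a,\qquad d\bigl((T\otimes\id_B)\rho,\rho\bigr)\leq\delta.
\]
When $\delta=0$ we say that it is \emph{reversible on $\rho$}.
\item The system $A$ is \emph{reversibly measurable} if the effects of its reversible measurements span $\cE(A)$.
\end{itemize}
\end{definition}

\begin{remark}\label{R:interaction}
Suppose that an apparatus $Y$ is prepared in a state $\alpha$, that it interacts with $A$ through a channel $U\colon Y\otimes A\to K\otimes R$ whose inverse is a channel, and that the outcome is read from $K$. This is the situation described in \cite{gmcd}, with a quantum memory. The resulting measurement is reversible, with $G=U(\alpha\otimes\id_A)$ and $G'=(u_Y\otimes\id_A)U^{-1}$.

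Reading the memory with a general positive operator valued measure gives nothing new. Such a measure dilates to projections along an isometry, and conjugation by an isometry has a left inverse which is a quantum channel.
\end{remark}

The following is the usual dilation of a measurement, carried out over a $C^*$-algebra.

\begin{proposition}\label{P:cmax}
Every measurement in $\cmax$ comes from an invertible interaction as in Remark~\ref{R:interaction}, and so is reversible.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k\in\fA$ be positive with sum $1$, and let $V$ be the column with entries $e_a^{1/2}$. Since $V^*V=1$, the matrix
\[
W=\begin{pmatrix}0&V^*\\ V&1-VV^*\end{pmatrix}\in M_{k+1}(\fA)
\]
is a self-adjoint unitary. Index its rows and columns by $0,\dots,k$. Take $Y=K=\CC^{k+1}$ and $R=\fA$, let $U$ be conjugation by $W$, and let $\alpha$ be the basis state $|0\rangle$. The $(0,0)$ entry of $W(|a\rangle\langle a|\otimes1)W$ is $e_a$ for $a\geq1$, and is zero for $a=0$. Hence we may take $P_1=|0\rangle\langle0|+|1\rangle\langle1|$ and $P_a=|a\rangle\langle a|$ for $a\geq2$.
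\end{proof}

\section{A review of various sets of correlations}\label{S:correlations}

A \emph{Bell scenario} consists of $n\geq2$ parties, pairwise disjoint finite nonempty sets $X_1,\dots,X_n$ of settings, and a finite set $O$ of outcomes. Since outcomes may have probability zero, there is no loss in using the same $O$ for all settings. A \emph{correlation} $p$ assigns to each $(x_1,\dots,x_n)\in X_1\times\dots\times X_n$ a probability distribution on $O^n$.

\begin{definition}
A \emph{realization} of $p$ in a theory consists of systems $A_1,\dots,A_n$, a state $\rho$ of $A_1\otimes\dots\otimes A_n$, and a measurement $(e_{a|x})_{a\in O}$ on $A_i$ for each $x\in X_i$, so that
\[
p(a_1,\dots,a_n\,|\,x_1,\dots,x_n)=(e_{a_1|x_1}\otimes\dots\otimes e_{a_n|x_n})\rho.
\]
We write $\Cq$ for the set of correlations which can be realized in $\cQ$.
\end{definition}

\begin{definition}
A \emph{commuting model} for $p$ consists of a Hilbert space $H$, a unit vector $\psi\in H$, and positive operators $M_{a|x}$ on $H$ with $\sum_aM_{a|x}=1$, so that operators belonging to different parties commute and
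\[
p(a_1,\dots,a_n\,|\,x_1,\dots,x_n)=\ip{\psi}{M_{a_1|x_1}\cdots M_{a_n|x_n}\psi}.
\]
We write $\Cqc$ for the set of correlations which have a commuting model.
\end{definition}

One obtains the same set if the $M_{a|x}$ are required to be projections, by giving each party the dilation from Proposition~\ref{P:cmax}. For two parties, $\Cqc$ is the limit of the Navascu\'es--Pironio--Ac\'in hierarchy \cite{npa}. In general it is strictly larger than the closure of $\Cq$ \cite{mipre}, and strictly smaller than the set of almost quantum correlations \cite{ngha,gazi}. Boxworld realizes every nonsignalling correlation \cite{barrett}.

\begin{lemma}\label{L:finite}
Suppose that $p$ has a commuting model in which, for each $i<n$, the operators of party $i$ generate a finite-dimensional algebra $\fA_i$. Then $p\in\Cq$.
\end{lemma}

\begin{proof}
The span $H_0$ of $\fA_1\cdots\fA_{n-1}\psi$ is finite-dimensional. It is invariant under the $*$-algebras $\fA_i$, so the projection onto $H_0$ commutes with them. Compressing all operators to $H_0$ therefore gives another commuting model for $p$. Let $\fB_1,\dots,\fB_n\subset B(H_0)$ be the algebras of the parties in this model. Multiplication is a unital $*$-homomorphism $\fB_1\otimes\dots\otimes\fB_n\to B(H_0)$, so $\psi$ defines a state on its domain. Any extension of this state to $B(H_0)^{\otimes n}$ realizes $p$ in $\cQ$.
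\end{proof}

\section{The correlations of reversible theories}\label{S:main}

We can now state the central result.

\begin{mainthm}
The following are equivalent for a correlation $p$ in any Bell scenario.
\begin{enumerate}
\item The correlation $p$ belongs to $\Cqc$.
\item It is realized in a theory which contains quantum theory and in which every measurement is reversible.
\item It is realized, in a theory which contains quantum theory, by a state $\rho$ on which the measurements of the parties $1,\dots,n-1$ are reversible.
\end{enumerate}
Moreover, $p\in\Cq$ if and only if \textup{(3)} holds with $A_1,\dots,A_{n-1}$ finite-dimensional.
\end{mainthm}

\begin{remark}
One cannot exempt two parties in (3). By Example~\ref{E:product} there is a theory containing both quantum theory and boxworld, and in it two parties can share a Popescu--Rohrlich box while the others hold trivial systems. Some condition on the memory is also needed. If an arbitrary system, read by an arbitrary measurement, could serve as the memory, then every measurement would be reversible with $G=G'=\id$.
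\end{remark}

The substance of the theorem lies in the next proposition, whose proof occupies sections~\ref{S:functional} and~\ref{S:operators}.

\begin{proposition}\label{P:hard}
Suppose that $p$ is realized as in \textup{(3)}. Then $p$ has a commuting model in which, for each $i<n$ with $A_i$ finite-dimensional, the operators of party $i$ generate an algebra of dimension at most $\dim\cE(A_i)$.
\end{proposition}

\begin{proof}[Proof of Main Theorem, assuming Proposition~\ref{P:hard}]
Given a commuting model, let $\fA_i$ be the $C^*$-algebra generated by the operators of party $i$. Multiplication extends to a $*$-homomorphism from the maximal tensor product of the $\fA_i$ to $B(H)$, so $\psi$ defines a state which realizes $p$ in $\cmax$. Thus (1) implies (2) by Proposition~\ref{P:cmax}. If $p\in\Cq$, the $\fA_i$ can be taken to be finite-dimensional.

A reversible measurement is reversible on every state, so (2) implies (3). Proposition~\ref{P:hard} shows that (3) implies (1), and together with Lemma~\ref{L:finite} it gives the remaining half of the last statement.
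\end{proof}

\subsection{State spaces}

The other question from \cite{gmcd} is addressed by the following theorem, which we prove in section~\ref{S:algebra}.

\begin{theorem}\label{T:algebra}
Let $\cT$ contain quantum theory. For each reversibly measurable system $A$, the space $\cE(A)$ is a dense $*$-subalgebra of a $C^*$-algebra $\fA(A)$ with unit $u_A$, in such a way that the following hold.
\begin{enumerate}
\item The states of $A$ extend to states of $\fA(A)$, and these are weak-$*$ dense in the state space of $\fA(A)$.
\item If $A$, $B$, and $A\otimes B$ are reversibly measurable, then the tensor product $\cE(A)\otimes_{\CC}\cE(B)\to\cE(A\otimes B)$ is an injective unital $*$-homomorphism.
\item If $f\colon A\to B$ is a channel between reversibly measurable systems, then $h\mapsto hf$ extends to a unital completely positive map $\fA(B)\to\fA(A)$.
\end{enumerate}
\end{theorem}

In particular, a finite-dimensional reversibly measurable system has, up to closure, the state space of a direct sum of complex matrix algebras. Conversely, the state space of every nonzero separable unital $C^*$-algebra occurs, by Proposition~\ref{P:cmax}.

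\subsection{Purification}

We say that a theory \emph{has purification} if it has a class of states, called \emph{pure} and closed under permuting tensor factors, with the following properties.
\begin{description}
\item[P1] Every state of a system $C$ is the marginal of a pure state of $A\otimes C$, for some $A$.
\item[P2] If pure states of $A\otimes C$ and of $A'\otimes C$ have the same marginal on $C$, then some channel $A\to A'$ takes the first to the second.
\end{description}
This is the postulate of \cite{cdp}, with uniqueness stated up to channels on the purifying system. Notice that it does not mention memories or measurements.

\begin{corollary}
If a theory contains quantum theory and has purification, then every correlation realized in it belongs to $\Cqc$. If the systems $A_1,\dots,A_{n-1}$ are finite-dimensional, then the correlation belongs to $\Cq$.
\end{corollary}

\begin{proof}
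By (P1) we may enlarge $A_n$ and assume that $\rho$ is pure. Let $(e_a)$ be a measurement of party $i<n$, and let $C$ be the tensor product of the other systems. With $K=\CC^O$, consider the state
\[
\sigma=\sum_a|a\rangle\langle a|\otimes(e_a\otimes\id_C)\rho
\]
of $K\otimes C$. It is the marginal of a pure state $\tau$ of $K\otimes R\otimes C$ for some $R$. Since $\rho$ and $\tau$ have the same marginal on $C$, (P2) gives channels $G$ and $G'$ with $(G\otimes\id_C)\rho=\tau$ and $(G'\otimes\id_C)\tau=\rho$. Together with $P_a=|a\rangle\langle a|$, they show that $(e_a)$ is reversible on $\rho$. Now apply the Main Theorem.
\end{proof}

\subsection{Approximate reversibility}

The bound in the Main Theorem is stable under small errors in the reversal. We prove the following in section~\ref{SS:stability}.

\begin{theorem}\label{T:stable}
Let $p$ be realized, with state $\rho$, in a theory which contains quantum theory.
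\begin{enumerate}
\item For each $\varepsilon>0$ there is a $\delta>0$, depending only on $\varepsilon$ and the Bell scenario, with the following property. If the measurements of the parties $1,\dots,n-1$ are $\delta$-reversible on $\rho$, then $p$ is within $\varepsilon$ of $\Cqc$ in the supremum norm.
\item Suppose that there are two parties, with settings $x_0,x_1$ and $y_0,y_1$ and outcomes $\pm1$, and write $c_{jk}=\sum_{a,b}ab\,p(a,b\,|\,x_j,y_k)$. If the single measurement $x_0$ is $\delta$-reversible on $\rho$, then
\[
c_{00}+c_{01}+c_{10}-c_{11}\leq2\sqrt2+4\delta.
\]
\end{enumerate}
\end{theorem}

\section{A decoherence functional for repeated measurements}\label{S:functional}

Fix a Bell scenario and put $r=n-1$. Each of the first $r$ parties will record and undo its measurements one after another, while the last party measures only once.

\subsection{Slots and words}

A \emph{slot} is a pair $s=(i,t)$ of integers with $1\leq i\leq r$ and $t\geq1$. We fix a \emph{schedule}, which assigns a setting $x(i,t)\in X_i$ to each slot, in such a way that every $x\in X_1\cup\dots\cup X_r$ is assigned to infinitely many slots.

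A \emph{letter} is a function $m\colon O\to\CC$. We write $\|m\|=\max_a|m(a)|$, and $\chi_a$ for the indicator function of $a\in O$. A \emph{word} $w$ assigns a letter $w(s)$ to each slot, with $w(s)=1$ for all but finitely many $s$. The word with all letters equal to $1$ is denoted by $\one$.

We say that the slot $s=(i,t)$ is \emph{late} for $w$ if $w(i,t')=1$ for all $t'\geq t$. In this case $m_sw$ denotes the word obtained from $w$ by putting the letter $m$ in the slot $s$. All but finitely many slots are late for a given word. Notice that whether $(i,t)$ is late does not depend on the letters of the other parties.

\begin{definition}\label{D:functional}
A \emph{decoherence functional} consists of complex-valued functions $D$ and $D_{b|y}$ on pairs of words, where $b\in O$ and $y\in X_n$, which satisfy the following.
\begin{description}
\item[D1] For all words $w_1,\dots,w_l$ and scalars $c_1,\dots,c_l$,
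\[
\sum_{j,k}c_j\bar c_k\,D_{b|y}(w_j,w_k)\geq0.
\]
Furthermore, $\sum_bD_{b|y}=D$ for every $y$, and $D(\one,\one)=1$.
\item[D2] The value $D_{b|y}(w,w')$ is linear in each letter of $w$.
\item[D3] If $s$ is late for $w$ and $w'$, then for all letters $m$ and $m'$,
\[
D_{b|y}(m_sw,m'_sw')=D_{b|y}\bigl((m\overline{m'})_sw,w'\bigr).
\]
\end{description}
It \emph{represents} the correlation $p$ if
\begin{equation}\label{E:represents}
D_{b|y}\bigl((\chi_{a_1})_{s_1}\cdots(\chi_{a_r})_{s_r}\one,\one\bigr)=p\bigl(a_1,\dots,a_r,b\,|\,x(s_1),\dots,x(s_r),y\bigr)
\end{equation}
for all outcomes, all $y\in X_n$, and all slots $s_i=(i,t_i)$.
\end{definition}

\subsection{Positive families}

Let $\cT$ be a theory which contains quantum theory. The lemma below is the place where we use quantum systems other than the memories. For a finite nonempty set $J$, let $\kappa_{jk}\colon I\to\CC^J$ be the morphism of $\cQ$ which sends $1$ to $|j\rangle\langle k|$.

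\begin{definition}
A family $(f_{jk})_{j,k\in J}$ of morphisms $A\to B$ is \emph{positive} if the morphism
\[
\widehat f=\sum_{j,k}\kappa_{jk}\otimes f_{jk}\colon A\longrightarrow\CC^J\otimes B
\]
is positive.
\end{definition}

\begin{lemma}\label{L:families}
Positive families have the following properties.
\begin{enumerate}
\item A constant family whose value is a positive morphism is positive.
\item If $Z_j$ are operators on a quantum system $K$, then the maps $\sigma\mapsto Z_j\sigma Z_k^*$ form a positive family.
\item Entrywise composites and entrywise tensor products of positive families are positive.
\item If $(f_{jk})$ is positive and $c_j\in\CC$, then $\sum_{j,k}c_j\bar c_kf_{jk}$ is a positive morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the matrix $\sum_{j,k}|j\rangle\langle k|$ is positive semidefinite. In (2), the morphism $\widehat f$ is the completely positive map $\sigma\mapsto V\sigma V^*$, where $V=\sum_j|j\rangle\otimes Z_j$.

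For (3), let $(f_{jk})$ and $(f'_{jk})$ be composable positive families. The morphism
\[
(\id\otimes\widehat{f'})\widehat f=\sum_{j,k,j',k'}\kappa_{jk}\otimes\kappa_{j'k'}\otimes f'_{j'k'}f_{jk}
\]
is positive. On $\CC^J\otimes\CC^J$, follow it by the completely positive map $\sigma\mapsto W\sigma W^*$, where $W=\sum_j|j\rangle\langle j,j|$. Only the terms with $j=j'$ and $k=k'$ survive, and the result is $\sum_{j,k}\kappa_{jk}\otimes f'_{jk}f_{jk}$. Thus the composite family is positive.

Next, $(f_{jk}\otimes\id_C)$ is positive because $\widehat f\otimes\id_C$ is. Composing with constant families of symmetries shows that $(\id_C\otimes f_{jk})$ is positive as well. An entrywise tensor product is a composite of two families of these kinds.

Finally, (4) follows by applying to $\CC^J$ the positive functional $\sigma\mapsto\ip{\bar c}{\sigma\bar c}$, which sends $|j\rangle\langle k|$ to $c_j\bar c_k$.
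\end{proof}

\subsection{The functional associated to a family of recordings}\label{SS:construction}

Let $\rho$ be a state of $A_1\otimes\dots\otimes A_n$. Suppose that we are given a measurement $(e_{b|y})$ on $A_n$ for each $y\in X_n$, and a recording of $A_i$ for each $i\leq r$ and $x\in X_i$. We write $G_x$, $G'_x$, $P_{a|x}$, $g_{a|x}$, and $T_x$ for the data of Definition~\ref{D:recording}. No reversibility is assumed for the moment.

For a letter $m$, put $P_x(m)=\sum_am(a)P_{a|x}$. Define a morphism $A_i\to A_i$ by
\[
\Lambda_x(m,m')=G'_x\circ\Bigl(\bigl(\sigma\mapsto P_x(m)\,\sigma\,P_x(m')^*\bigr)\otimes\id\Bigr)\circ G_x.
\]
It is linear in $m$, and $\Lambda_x(1,1)=T_x$. Since $G'_x$ is a channel and the trace is cyclic,
\begin{equation}\label{E:last}
u\,\Lambda_x(m,m')=\sum_am(a)\overline{m'(a)}\,g_{a|x}.
\end{equation}
For words $w,w'$ and $N\geq0$, let
\[
\Lambda_i^N(w,w')=\Lambda_{x(i,N)}\bigl(w(i,N),w'(i,N)\bigr)\circ\dots\circ\Lambda_{x(i,1)}\bigl(w(i,1),w'(i,1)\bigr).
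\]
Round trips are channels, so $u\Lambda_i^N(w,w')$ is independent of $N$ once $(i,N+1)$ is late for both words. Call this element $\eta_i(w,w')\in\cE(A_i)$, and set
\begin{equation}\label{E:D}
D_{b|y}(w,w')=\bigl(\eta_1(w,w')\otimes\dots\otimes\eta_r(w,w')\otimes e_{b|y}\bigr)\rho.
\end{equation}
We define $D$ by the same formula with $u_{A_n}$ in place of $e_{b|y}$.

\begin{proposition}\label{P:functional}
These functions form a decoherence functional. If $\rho$ and the $e_{b|y}$ belong to a realization of $p$, and the recordings show that the measurements of the first $r$ parties are $\delta$-reversible on $\rho$, then the two sides of \eqref{E:represents} differ by at most $\delta\sum_i(t_i-1)$.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_l$ be words, and choose $N$ so that every slot $(i,N+1)$ is late for all of them. By Lemma~\ref{L:families}(1)--(3), the family $\Lambda_{x(s)}(w_j(s),w_k(s))$ is positive for each slot $s$. Hence so are the families $\Lambda_i^N(w_j,w_k)$ and $D_{b|y}(w_j,w_k)$. Lemma~\ref{L:families}(4) now gives the inequality in (D1). The rest of (D1) and (D2) are clear from \eqref{E:D}.

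If $s=(i,t)$ is late for $w$ and $w'$, then \eqref{E:last} gives
\begin{equation}\label{E:late}
\eta_i(m_sw,m'_sw')=\Bigl(\sum_am(a)\overline{m'(a)}\,g_{a|x(s)}\Bigr)\Lambda_i^{t-1}(w,w').
\end{equation}
This depends only on $m\overline{m'}$, and the other factors of \eqref{E:D} involve neither $m$ nor $m'$. Thus (D3) holds.

By \eqref{E:late}, the left hand side of \eqref{E:represents} is $e\rho'$. Here $e$ is the effect
\[
g_{a_1|x(s_1)}\otimes\dots\otimes g_{a_r|x(s_r)}\otimes e_{b|y},
\]
and $\rho'$ is obtained from $\rho$ by applying $\sum_i(t_i-1)$ round trips. Replacing each $g_{a|x}$ by $e_{a|x}$, one party at a time, shows that $e\rho$ is the right hand side of \eqref{E:represents}. For any state $\sigma$ and any of the round trips $T$, extended by identities, we have
\[
d(T\sigma,\rho)\leq d(T\sigma,T\rho)+d(T\rho,\rho)\leq d(\sigma,\rho)+\delta.
\]
Hence $d(\rho',\rho)\leq\delta\sum_i(t_i-1)$.
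\end{proof}

\section{Passage to commuting operators}\label{S:operators}

Let $D$, $D_{b|y}$ be any decoherence functional. By (D1), $D$ defines a positive semidefinite form on the free complex vector space on the set of words. Dividing by null vectors and completing, we obtain a Hilbert space $H$ and vectors $v(w)$ with dense span, so that
\[
\ip{v(w')}{v(w)}=D(w,w').
\]
The vector $\psi=v(\one)$ has norm one. We extend $v$, and the notation $m_sw$, linearly to finite combinations $\xi$ of words. A slot is late for $\xi$ if it is late for all of the words in $\xi$.

Since $0\leq D_{b|y}\leq D$ as forms, there are unique positive operators $M_{b|y}$ on $H$ with
\begin{equation}\label{E:bob}
\ip{v(w')}{M_{b|y}v(w)}=D_{b|y}(w,w'),
\end{equation}
and $\sum_bM_{b|y}=1$. These will be the operators of the last party.

\begin{lemma}\label{L:norm}
If $s$ is late for $\xi$, then $\|v(m_s\xi)\|\leq\|m\|\,\|v(\xi)\|$. If in addition $m\geq0$, then $\ip{v(\xi)}{v(m_s\xi)}\geq0$.
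\end{lemma}

\begin{proof}
For every letter $k$, (D3) gives
\[
\|v(k_s\xi)\|^2=\ip{v(\xi)}{v\bigl((|k|^2)_s\xi\bigr)}.
\]
Taking $k=m^{1/2}$ proves the second statement. For the first, take $k=(\|m\|^2-|m|^2)^{1/2}$. Then (D2) and the identity $1_s\xi=\xi$ yield
\[
\|v(m_s\xi)\|^2+\|v(k_s\xi)\|^2=\|m\|^2\,\|v(\xi)\|^2.\qedhere
\]
\end{proof}

A single slot defines an operator on only part of $H$, so we let the slot tend to infinity. For each $x\in X_1\cup\dots\cup X_r$, fix a nonprincipal ultrafilter $\cU_x$ on the set of slots with setting $x$. Closed balls in $H$ are weakly compact, so we may define
\begin{equation}\label{E:theta}
\theta_x(m)\,v(\xi)=\lim_{s\to\cU_x}v(m_s\xi),
\end{equation}
where the limit is taken in the weak topology. By Lemma~\ref{L:norm}, this is well-defined and extends to an operator $\theta_x(m)$ on $H$ of norm at most $\|m\|$, which is positive when $m\geq0$. It is linear in $m$ by (D2), and $\theta_x(1)=1$. It follows that $\theta_x(\bar m)=\theta_x(m)^*$, and that the operators
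\[
M_{a|x}=\theta_x(\chi_a)
\]
are positive with sum $1$.

Bounded operators are weakly continuous, so induction on $k$ gives
\begin{equation}\label{E:iterated}
\theta_{x_k}(m^k)\cdots\theta_{x_1}(m^1)\,v(w)=\lim_{s_1\to\cU_{x_1}}\cdots\lim_{s_k\to\cU_{x_k}}v\bigl(m^k_{s_k}\cdots m^1_{s_1}w\bigr)
\end{equation}
for any settings $x_1,\dots,x_k$ of the first $r$ parties and any letters $m^1,\dots,m^k$. All of these limits are weak, and the one over $s_k$ is taken first.

\begin{lemma}\label{L:commute}
Operators belonging to different parties commute.
\end{lemma}

\begin{proof}
If $s$ is late for $w$ and $w'$, then (D3) gives
\begin{equation}\label{E:adjoint}
D_{b|y}(m_sw,w')=D_{b|y}(w,\bar m_sw'),
\end{equation}
and the same holds for $D$. Taking the limit of \eqref{E:adjoint} along $\cU_x$ and using \eqref{E:bob}, we obtain
\[
\ip{v(w')}{M_{b|y}\theta_x(m)v(w)}=\ip{\theta_x(m)^*v(w')}{M_{b|y}v(w)}.
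\]
Thus $M_{b|y}$ commutes with $\theta_x(m)$.

Now let $x\in X_i$ and $x'\in X_j$, where $i,j\leq r$ are distinct. Let $s$ and $s'$ be slots with these settings which are late for $w$ and $w'$. They belong to different parties, so $s'$ is also late for $m_sw$, and $m_sm'_{s'}w=m'_{s'}m_sw$. By \eqref{E:iterated} and \eqref{E:adjoint},
\begin{align*}
\ip{v(w')}{\theta_x(m)\theta_{x'}(m')v(w)}
&=\lim_{s'\to\cU_{x'}}\lim_{s\to\cU_x}\ip{v(w')}{v(m'_{s'}m_sw)}\\
&=\lim_{s'\to\cU_{x'}}\lim_{s\to\cU_x}\ip{v\bigl((\overline{m'})_{s'}w'\bigr)}{v(m_sw)}\\
&=\lim_{s'\to\cU_{x'}}\ip{v\bigl((\overline{m'})_{s'}w'\bigr)}{\theta_x(m)v(w)}\\
&=\ip{\theta_{x'}(m')^*v(w')}{\theta_x(m)v(w)}.
\end{align*}
Hence $\theta_x(m)\theta_{x'}(m')=\theta_{x'}(m')\theta_x(m)$.
\end{proof}

\begin{proposition}\label{P:model}
If the decoherence functional represents $p$, then $H$, $\psi$, and the operators above form a commuting model for $p$.
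\end{proposition}

\begin{proof}
By Lemma~\ref{L:commute}, \eqref{E:iterated}, and \eqref{E:bob}, the number
\[
\ip{\psi}{M_{a_1|x_1}\cdots M_{a_r|x_r}M_{b|y}\psi}=\ip{\psi}{M_{b|y}M_{a_1|x_1}\cdots M_{a_r|x_r}\psi}
\]
is an iterated limit of the left hand side of \eqref{E:represents}, over slots $s_i$ with setting $x_i$. Every term of this limit equals $p(a_1,\dots,a_r,b\,|\,x_1,\dots,x_r,y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:hard}]
Proposition~\ref{P:functional}, with $\delta=0$, gives a decoherence functional which represents $p$. Proposition~\ref{P:model} then gives a commuting model. Fix $i\leq r$ with $A_i$ finite-dimensional, and let $\fA_i$ be the algebra generated by the $\theta_x(m)$ with $x\in X_i$. It remains to bound its dimension.

Let $W_N$ be the set of words for which the slot $(i,N+1)$ is late. For $h\in\cE(A_i)$, define a function $F_h$ on $W_N\times W_N$ by replacing the factor $\eta_i(w,w')$ in the formula for $D(w,w')$ with $h\Lambda_i^N(w,w')$. The functions $F_h$ form a vector space $\mathcal F_N$ of dimension at most $\dim\cE(A_i)$. Being finite-dimensional, $\mathcal F_N$ is closed under pointwise limits.

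Suppose that $s_j=(i,t_j)$ with $N<t_1<\dots<t_k$. For $w,w'\in W_N$ we have
\[
\Lambda_i^{t_k}\bigl(m^k_{s_k}\cdots m^1_{s_1}w,w'\bigr)=L\circ\Lambda_i^N(w,w'),
\]
where $L$ comes from the slots after $(i,N)$ and does not depend on $w$ or $w'$. Thus
\[
\ip{v(w')}{v\bigl(m^k_{s_k}\cdots m^1_{s_1}w\bigr)}=F_{uL}(w,w').
\]
It follows from \eqref{E:iterated} that, for every $Z\in\fA_i$, the function $(w,w')\mapsto\ip{v(w')}{Zv(w)}$ belongs to $\mathcal F_N$.

We therefore have linear maps $\fA_i\to\mathcal F_N$. Their kernels decrease with $N$, and have zero intersection because every word lies in some $W_N$. So each finite-dimensional subspace of $\fA_i$ injects into some $\mathcal F_N$, and $\dim\fA_i\leq\dim\cE(A_i)$.
\end{proof}

\begin{remark}
Combining the Main Theorem with Propositions~\ref{P:functional} and~\ref{P:model}, we see that a correlation belongs to $\Cqc$ if and only if it is represented by a decoherence functional in the sense of Definition~\ref{D:functional}. This description makes no reference to a theory.
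\end{remark}

\subsection{Proof of stability}\label{SS:stability}

\begin{proof}[Proof of Theorem~\ref{T:stable}]
Suppose that (1) fails for some scenario and some $\varepsilon$. Then there are correlations $p_k$, at distance at least $\varepsilon$ from $\Cqc$, which are realized so that the measurements of the first $r$ parties are $(1/k)$-reversible on the shared state. The theories may vary with $k$, but the set of words does not. Let $D^k$, $D^k_{b|y}$ be the associated decoherence functionals, for one fixed schedule.

Any word is obtained from $\one$ by repeatedly putting a letter in a late slot. So Lemma~\ref{L:norm} and \eqref{E:bob} give
\[
|D^k_{b|y}(w,w')|\leq\prod_s\|w(s)\|\,\|w'(s)\|,
\]
which is independent of $k$. We may therefore take pointwise limits of the $D^k_{b|y}$ and of the $p_k$ along a nonprincipal ultrafilter. Conditions (D1)--(D3) pass to the limit. By the estimate in Proposition~\ref{P:functional}, the limit functional represents the limit correlation. The latter belongs to $\Cqc$ by Proposition~\ref{P:model}, which contradicts the choice of the $p_k$.

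For (2), use the given recording for $x_0$ and any recording whose recorded measurement is that of $x_1$. Choose a schedule in which $s_0=(1,1)$ has setting $x_0$ and $s_1=(1,2)$ has setting $x_1$. Let $m$ be the letter $m(a)=a$, and put
\[
\alpha_j=v(m_{s_j}\one),\qquad\beta_k=(M_{+1|y_k}-M_{-1|y_k})\psi.
\]
These vectors have norm at most one. By \eqref{E:bob} and \eqref{E:late}, we have $\ip{\beta_k}{\alpha_0}=c_{0k}$, while $\ip{\beta_k}{\alpha_1}$ is the correlator of $x_1$ and $y_k$ in the state $(T_{x_0}\otimes\id)\rho$. This correlator is the value of $2e-u$ for an effect $e$, so it differs from $c_{1k}$ by at most $2\delta$. As in \cite{tsirelson}, we conclude that
\begin{align*}
c_{00}+c_{01}+c_{10}-c_{11}-4\delta
&\leq\ip{\beta_0+\beta_1}{\alpha_0}+\ip{\beta_0-\beta_1}{\alpha_1}\\
&\leq\|\beta_0+\beta_1\|+\|\beta_0-\beta_1\|\leq2\sqrt2.\qedhere
\end{align*}
\end{proof}

\section{Specialization to a single system}\label{S:algebra}

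In this section we prove Theorem~\ref{T:algebra}. By (T3) and (T4), we may regard $\cE(A)$ as a space of bounded functions on the set of states of $A$. Effects are real-valued, so this space is closed under complex conjugation, which we denote by $h\mapsto h^*$. Inequalities between elements of $\cE(A)$ will refer to their values on states.

Call a recording \emph{exact} if its round trip is the identity. When all recordings are exact, the slots which carry the letter $1$ in both words have no effect, and this lets us represent the whole of $\cE(A)$ on $H$.

\begin{lemma}\label{L:phi}
Let $\rho$ be a state of $A$ and let $X$ be a finite nonempty set of exact recordings of $A$. There are a Hilbert space $H$, a unit vector $\psi$, and a linear map $\Phi\colon\cE(A)\to B(H)$ so that
\begin{enumerate}
\item $\Phi(u)=1$, $\Phi(h^*)=\Phi(h)^*$, and $\Phi(h)\geq0$ whenever $h\geq0$,
\item $\ip{\psi}{\Phi(h)\psi}=h\rho$, and
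\item $\Phi\bigl(h\Lambda_x(\chi_a,1)\bigr)=\Phi(h)\Phi(g_{a|x})$
\end{enumerate}
for all $h\in\cE(A)$, all $x\in X$, and all outcomes $a$.
\end{lemma}

\begin{proof}
After adding zero projections, we may assume that the recordings have a common set of outcomes. Apply sections~\ref{SS:construction} and~\ref{S:operators} with $n=2$, $A_1=A$, $X_1=X$, and $A_2=I$, using any measurement on $I$. Since $\Lambda_x(1,1)=\id_A$, the morphism $\Lambda_1^N(w,w')\rho\colon I\to A$ is independent of $N$ for large $N$. Call it $\sigma(w,w')$.

Let $\xi=\sum_jc_jw_j$. By Lemma~\ref{L:families}, the morphism $\sigma_\xi=\sum_{j,k}c_j\bar c_k\,\sigma(w_j,w_k)$ is positive, and $u\sigma_\xi=\|v(\xi)\|^2$. If this number is nonzero, then $\sigma_\xi$ is $\|v(\xi)\|^2$ times a state. If it is zero, then all of $\cE(A)$ vanishes on $\sigma_\xi$ by (T3). In either case,
\[
0\leq h\leq\lambda u\quad\text{implies}\quad0\leq h\sigma_\xi\leq\lambda\|v(\xi)\|^2.
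\]
Such elements $h$ span $\cE(A)$, so the formula
\[
\ip{v(w')}{\Phi(h)v(w)}=h\,\sigma(w,w')
\]
defines bounded operators, and these satisfy (1) and (2).

If $s$ has setting $x$ and is late for $w$ and $w'$, then $\sigma(m_sw,w')=\Lambda_x(m,1)\,\sigma(w,w')$. Applying $h$ and taking the limit along $\cU_x$ gives
\[
\Phi(h)\,\theta_x(m)=\Phi\bigl(h\Lambda_x(m,1)\bigr).
\]
For $h=u$ and $m=\chi_a$, this says that $\theta_x(\chi_a)=\Phi(g_{a|x})$, by \eqref{E:last}. Hence (3) holds.
\end{proof}

Now let $A$ be reversibly measurable. Each $e\in\cE(A)$ has a \emph{presentation} as a finite sum $e=\sum c_{a,x}\,g_{a|x}$ coming from exact recordings. Given one, we define
\begin{equation}\label{E:product}
h\cdot e=\sum_{a,x}c_{a,x}\,h\Lambda_x(\chi_a,1).
\end{equation}

\begin{proposition}\label{P:algebra}
The product \eqref{E:product} is independent of the presentation, and makes $\cE(A)$ a $*$-algebra with unit $u$. If $h\geq0$, then $e^*\cdot h\cdot e\geq0$ for every $e\in\cE(A)$.
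\end{proposition}

\begin{proof}
By (T4), each assertion can be checked on one state $\rho$ at a time. Each involves only finitely many presentations, so we may apply Lemma~\ref{L:phi} to $\rho$ and a set $X$ containing all of the recordings which occur. For any $e$ presented using $X$ and any $h$, we then have
\[
\Phi(h\cdot e)=\Phi(h)\Phi(e),\qquad(h\cdot e)\rho=\ip{\psi}{\Phi(h)\Phi(e)\psi}.
\]
Letting $X$ contain the recordings of two presentations of $e$ shows that they give the same product. The product is therefore bilinear, and $u$ is a unit because $\Phi(u)=1$.

Using presentations of $e$, $e'$, and $e\cdot e'$, we see that $(h\cdot e)\cdot e'$ and $h\cdot(e\cdot e')$ both take the value $\ip{\psi}{\Phi(h)\Phi(e)\Phi(e')\psi}$ on $\rho$. Using presentations of $e$ and $h^*$, we see that $(h\cdot e)^*$ and $e^*\cdot h^*$ both take the value $\ip{\psi}{\Phi(e)^*\Phi(h)^*\psi}$. Finally, if $h\geq0$, then presentations of $e$ and $h$ give
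\[
(e^*\cdot h\cdot e)\rho=\ip{\Phi(e)\psi}{\Phi(h)\Phi(e)\psi}\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:algebra}]
By Proposition~\ref{P:algebra}, each state $\rho$ of $A$ is a positive functional on the $*$-algebra $\cE(A)$. Let $\pi_\rho$ be its Gelfand--Naimark--Segal representation. If $h=h^*$ and $\lambda u\leq h\leq\mu u$, then the same proposition gives $\lambda\leq\pi_\rho(h)\leq\mu$. Thus the $\pi_\rho$ are representations by bounded operators, with bounds independent of $\rho$. Their direct sum is injective by (T4), and we let $\fA(A)$ be the norm closure of its image. For self-adjoint $h\in\cE(A)$, it follows that
\begin{equation}\label{E:order}
\|h\|=\sup_\rho|h\rho|,\qquad h\text{ is positive in }\fA(A)\iff h\rho\geq0\text{ for all }\rho.
\end{equation}

Each state of $A$ is a vector state in this representation, so it extends to $\fA(A)$. By approximation, \eqref{E:order} holds for all self-adjoint $h\in\fA(A)$. The states of $A$ form a convex set. If some state $\omega$ of $\fA(A)$ were outside its weak-$*$ closure, the Hahn--Banach theorem would give a self-adjoint $h$ with $\omega(h)<0$ and $h\rho\geq0$ for all $\rho$. This contradicts \eqref{E:order}, which proves (1).

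For (2), tensoring an exact recording of $A$ with $\id_B$ gives an exact recording of $A\otimes B$. This replaces $g_{a|x}$ by $g_{a|x}\otimes u_B$ and $\Lambda_x(m,1)$ by $\Lambda_x(m,1)\otimes\id_B$. The same applies to recordings of $B$, so \eqref{E:product} gives
\[
(h\otimes h')\cdot(e\otimes u)=(h\cdot e)\otimes h',\qquad(h\otimes h')\cdot(u\otimes e')=h\otimes(h'\cdot e').
\]
In particular $e\otimes e'=(e\otimes u)\cdot(u\otimes e')$, and associativity shows that the tensor product is multiplicative. It is unital by (T2), it preserves the involution because tensor products of effects are effects, and it is injective by evaluation on product states.

It remains to prove (3). Let $K$ be a quantum system. Every projective measurement on $K$ has an exact recording with $R=I$ and $G=G'=\id_K$. Hence $K$ is reversibly measurable. If we identify $Z\in B(K)$ with $\tr(Z\,\cdot\,)$, then \eqref{E:product} is the usual product of operators. In $\cQ$, and therefore in $\cT$, we have
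\[
\id_K=\sum_{j,k}\kappa_{jk}\circ\tr\bigl(|k\rangle\langle j|\,\cdot\,\bigr)
\]
for any orthonormal basis of $K$. It follows that $\cE(K)=B(K)$, and that the map $B(K)\otimes_{\CC}\cE(A)\to\cE(K\otimes A)$ is surjective. Tensor products of exact recordings are exact, so $K\otimes A$ is reversibly measurable. By (2), this map is then an isomorphism of $*$-algebras.

The states of $A$ are precisely the marginals of the states of $K\otimes A$, so $\cE(A)\to\cE(K\otimes A)$ is isometric by \eqref{E:order}. Since $B(K)\otimes\fA(A)$ has only one $C^*$-norm, we obtain $\fA(K\otimes A)\cong B(K)\otimes\fA(A)$.

Now let $f\colon A\to B$ be a channel between reversibly measurable systems. It takes states to states, so by \eqref{E:order} the map $h\mapsto hf$ is unital, positive, and bounded. It therefore extends to a positive map $\fA(B)\to\fA(A)$. The same reasoning applies to the channel $\id_K\otimes f$ for every $K$, so this extension is completely positive.
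\end{proof}

\end{document}
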